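# The sharp range of validity of the index formula 𝒩 = 𝒞

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faure proved that the spectral flow 𝒩 of a quantized family of Hermitian matrix symbols on $\mathbb R^{2n}$ equals a Chern number 𝒞, for smooth symbols and a sufficiently small semiclassical parameter $\varepsilon$. We replace "sufficiently small" by an explicit condition involving one derivative of the symbol. The constant in this condition is optimal in every dimension, already for affine symbols. Beyond the threshold, we bound $|\mathcal N-\mathcal C|$ by an integral over the part of phase space where the condition fails.

## 1. Introduction

### 1.1 Known results

Let $H_\mu(x,\xi)$ be a smooth family of Hermitian matrices with a spectral gap at $0$ outside a compact set. Faure [8, Theorem 2.7] proved that its Weyl quantization satisfies $\mathcal N=\mathcal C$ for $\varepsilon$ below an unspecified $\varepsilon_0$. For homogeneous linear symbols, scaling removes this restriction. See also Monnier–Faure [14].

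Related formulas need no small parameter, but assume more structure.

- Bal and Quinn–Bal prove bulk–edge formulas for smooth elliptic symbols with domain walls; see the survey [1]. Boundary problems and magnetized differential systems are treated in [2, 3].
- Braverman [4] computes the spectral flow of *loops* of Toeplitz operators on complete manifolds. His symbols are smooth and bounded, and their differentials vanish at infinity. See also van den Dungen [5].

Explicit sufficient conditions are known for a different small parameter, the coupling constant of the spectral localizer [17].

For Faure's formula I know of no earlier explicit range of $\varepsilon$, no optimality statement, and no bound on the error outside that range. This paper provides all three.

### 1.2 Setting

Write $Y=(x,\xi)\in\mathbb R^{2n}$, $z_j=(x_j-i\xi_j)/\sqrt2$ and $\bar\partial_j=\partial/\partial\bar z_j=(\partial_{x_j}-i\partial_{\xi_j})/\sqrt2$.

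A continuous map $H:[-1,1]\times\mathbb R^{2n}\to\mathrm{Herm}(\mathbb C^d)$, locally Lipschitz in $Y$, is **admissible** if there are $g,R,M>0$ such that the following hold.

**(G)** $H_\mu(Y)^2\ge g^2$ on $\Sigma=\{|\mu|=1\}\cup\{|Y|\ge R\}$.

**(T)** For all $v\in\mathbb C^d$ and every first partial derivative $\partial$ in $Y$,
$$|\partial H_\mu(Y)v|\le M|(H_\mu(Y)+i)v|,\qquad |(H_\mu(Y)+i)v|\le M\langle Y-Y'\rangle^M|(H_\mu(Y')+i)v|.$$

Statements about derivatives are meant for each $\mu$ and almost every $Y$.

Faure's gap assumption implies (G). Condition (T) holds for every family that is uniformly Lipschitz in $Y$, elliptic or not. This includes both physical models of [8]. It also holds for symbols in $S(m)$ that are elliptic at infinity, for any order function $m\ge1$. It does not cover all the classes $S^m_{\rho,\delta}$ allowed in [8], but Remark 9 shows that some such restriction is necessary.

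**The Chern number.** Let $\Omega=[-1,1]\times\{|Y|\le R\}$. The negative eigenspaces of $H$ form a vector bundle over the sphere $\partial\Omega$. Its reduced class in $\widetilde K(S^{2n})\cong\mathbb Z$ is $\mathcal C(H)$.

To fix the sign, let $e_j$ be exterior multiplication by the $j$-th basis vector on $\Lambda\mathbb C^n$, let $\gamma=(-1)^{\deg}$, and put
$$c(Y)=\sqrt2\sum_j(\bar z_je_j+z_je_j^*),\qquad \beta_\mu(Y)=\mu\gamma+c(Y).$$
Then $\beta_\mu^2=\mu^2+|Y|^2$. The negative bundle of $\beta$ is the Bott generator, and we set $\mathcal C(\beta)=1$. This is the normalization of [8].

**Quantization.** Let
$$L^2=L^2\big(\mathbb R^{2n},(2\pi\varepsilon)^{-n}e^{-|z|^2/\varepsilon}dY;\mathbb C^d\big),$$
and let $P$ be the orthogonal projection onto the subspace $\mathcal F$ of holomorphic functions. The anti-Wick operator $T_\varepsilon(H)$ is the closure of $f\mapsto P(Hf)$, defined on polynomials.

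The Bargmann transform identifies $\mathcal F$ with $L^2(\mathbb R^n;\mathbb C^d)$. If $\mathrm{Op}_\varepsilon$ denotes Weyl quantization, then [9, Chapter 2]
$$T_\varepsilon(H)=\mathrm{Op}_\varepsilon(e^{\varepsilon\Delta/4}H).\tag{1}$$
In particular, the two quantizations agree on affine symbols.

An **$\eta$-quantization** of $H$ is a family $A_\mu=T_\varepsilon(H_\mu)+V_\mu$, where $V_\mu$ is self-adjoint, strongly continuous in $\mu$, and $\|V_\mu\|\le\eta$. We write $\mathcal N(A)$ for its spectral flow through $0$.

**The threshold.** On $\Sigma$ put
$$Q_\mu=H_\mu^{-1}\Big(\sum_j(\bar\partial_jH_\mu)^*\,\bar\partial_jH_\mu\Big)H_\mu^{-1},\qquad \varepsilon_*=\Big(\sup_\Sigma\|Q\|\Big)^{-1}.$$
By (G) and (T), $\varepsilon_*\in(0,\infty]$. If $H$ is $\ell$-Lipschitz in $Y$ for the operator norm, then
$$\varepsilon_*\ge g^2/(2n\ell^2).\tag{2}$$

### 1.3 New results

**Theorem 1 (explicit range).** Let $H$ be admissible and suppose that
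$$\frac{\varepsilon}{\varepsilon_*}+\frac{\eta^2}{g^2}<1.$$
Put $\kappa=g\sqrt{1-\varepsilon/\varepsilon_*}-\eta$. Then every $\eta$-quantization $A_\mu$ is self-adjoint. Its spectrum in $(-\kappa,\kappa)$ is discrete, and is empty for $\mu=\pm1$. Moreover
$$\mathcal N(A)=\mathcal C(H).$$

**Theorem 2 (optimality).** Let $n\ge1$.

(a) For every $\varepsilon>1$ and $k\ge1$ there is an admissible $H$, affine in $(\mu,x,\xi)$, with $\varepsilon_*\ge1$ and the following properties. The operators $\mathrm{Op}_\varepsilon(H_\mu)=T_\varepsilon(H_\mu)$ are Fredholm, they are invertible at $\mu=\pm1$, and
$$\mathcal N\ge k,\qquad \mathcal C=0.$$

(b) There is an admissible $\ell$-Lipschitz $H$ with $\mathcal N(T_\varepsilon(H))\ne\mathcal C(H)$ for all $\varepsilon>4g^2/((2n-1)\ell^2)$.

(c) There are smooth admissible families, arbitrarily $C^1$-close to $\mathrm{diag}(1,-1)$, with $\mathcal N(\mathrm{Op}_1(H))=-1$ and $\mathcal C(H)=0$.

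By (a), the constant $1$ in Theorem 1 cannot be increased, for either quantization. The matrix size in (a) depends on $\varepsilon$ and $k$. By (b), the range given by (2) is optimal up to a factor $8$. By (c), no condition on first derivatives alone works for Weyl quantization, so a term such as $\eta$ is needed.

**Theorem 3 (beyond the threshold).** Let $H$ be admissible and uniformly Lipschitz in $Y$. Let $\varepsilon>0$ and $\theta,\eta\ge0$ satisfy
$$\omega:=1-\theta-\eta^2/g^2>0,\qquad \varepsilon Q_\mu(Y)\le\theta\ \text{ for all }\mu\text{ and }|Y|\ge R.$$
Put $W_\pm=(\varepsilon Q_{\pm1}-\theta)_+$. Then every $\eta$-quantization has a well-defined spectral flow, and
$$|\mathcal N(A)-\mathcal C(H)|\le\frac{8(4n)^n}{\omega}\sum_\pm\int\operatorname{tr}\big[W_\pm(1+W_\pm)^n\big]\frac{dY}{(2\pi\varepsilon)^n}.$$

Thus the error is bounded by a weighted count of the Planck cells in which the condition fails. The formula $\mathcal N=\mathcal C$ still holds whenever the right side is less than $1$. If $Q\to0$ at infinity uniformly in $\mu$, we may enlarge $R$, and the theorem applies to $T_\varepsilon(H)$ for every $\varepsilon>0$.

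**Corollary 4 (Weyl quantization).** Let $H$ be admissible.

(a) Suppose that $H$ is smooth in $Y$ and $|\partial^\alpha H_\mu v|\le M_\alpha|(H_\mu+i)v|$ for all $\alpha$. Then $\mathcal N(\mathrm{Op}_\varepsilon(H))=\mathcal C(H)$ for small $\varepsilon$. This recovers Faure's formula.

(b) If in addition $\|\mathrm{Op}_\varepsilon(\Delta H_\mu)\|\le b$ for all $\mu$, then $\mathrm{Op}_\varepsilon(H)$ is an $\eta$-quantization with $\eta=\varepsilon b/4$. In particular $\mathcal N=\mathcal C$ whenever
$$\varepsilon/\varepsilon_*+(\varepsilon b/4g)^2<1.$$

(c) Suppose instead that $H_\mu=H'_\mu(x)+H''_\mu(\xi)$, where the summands are merely Lipschitz, with constants $\ell'$ and $\ell''$. Then $\mathrm{Op}_\varepsilon(H)$ is an $\eta$-quantization with $\eta=(\ell'+\ell'')\sqrt{n\varepsilon/2}$.

## 2. Spectral flow

Our deformations need not be norm continuous. We use Phillips' definition of spectral flow [15] under weaker continuity assumptions, as Wahl does in [18].

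Call a family of self-adjoint operators $A_s$, indexed by a compact metric space, **regular** if it is strongly resolvent continuous and
$$\|A_sf\|\ge\kappa\|f\|-\|K_sf\|\qquad(f\in\operatorname{dom}A_s)$$
for some $\kappa>0$ and some norm-continuous family of compact operators $K_s$.

**Lemma 5.** For a regular family and $\phi\in C_c(-\kappa,\kappa)$, the operators $\phi(A_s)$ are compact and norm continuous in $s$.

*Proof.* Let $s_j\to s$ and $f_j\rightharpoonup0$, and put $h_j=\phi(A_{s_j})f_j$. Since $\phi(A_{s_j})^*\to\phi(A_s)^*$ strongly, $h_j\rightharpoonup0$. Choose $\kappa'<\kappa$ with $\operatorname{supp}\phi\subset[-\kappa',\kappa']$. Then
$$(\kappa-\kappa')\|h_j\|\le\|K_{s_j}h_j\|\to0.$$
Taking $s_j=s$ proves compactness.

If $f_j\rightharpoonup f$, apply the same argument to $f_j-f$ and use strong convergence on $f$. This gives $(\phi(A_{s_j})-\phi(A_s))f_j\to0$. Norm continuity follows by weak compactness of the unit ball. ∎

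So the spectrum in $(-\kappa,\kappa)$ is discrete and varies continuously. Divide a regular path into intervals on each of which the spectrum avoids $\pm b$, for some $b\in(0,\kappa)$. The spectral flow is the sum of the increments of $\operatorname{rank}1_{[0,b]}(A_s)$ over these intervals.

As in [15], the flow is additive under concatenation and direct sums. It vanishes on invertible paths, and on the boundary of a rectangle carrying a regular family. Near a point $s_0$ we can choose $b$ so that $\operatorname{rank}1_{[-b,b]}(A_s)=\dim\ker A_{s_0}$. This gives:

**(S)** The flow over a sufficiently short interval containing $s_0$ is at most $\dim\ker A_{s_0}$ in absolute value. The flow of a whole path is at most $\sum_s\dim\ker A_s$ in absolute value.

## 3. The basic inequality

Put $a_j=\sqrt\varepsilon\,\bar\partial_j$ on $L^2$, and $X_j=\sqrt\varepsilon\,\bar\partial_jH$. Then $[a_j,a_k^*]=\delta_{jk}$. The Landau Hamiltonian $L=\sum a_j^*a_j$ has spectrum $\{0,1,2,\dots\}$ and kernel $\mathcal F$. Its form domain consists of all $u\in L^2$ with every $a_ju\in L^2$. For such $u$,
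$$\|u-Pu\|^2\le\sum_j\|a_ju\|^2.\tag{3}$$
This is Hörmander's $L^2$ estimate [12] for the Gaussian weight. Its use to bound Hankel operators is classical.

**Lemma 6.** Let a symbol $H$ satisfy (T), and suppose that $\sum_j|X_jv|^2\le\theta|Hv|^2+C|v|^2$ with $\theta<1$. Then $T=T_\varepsilon(H)$ is self-adjoint. Every $f\in\operatorname{dom}T$ satisfies $Hf\in L^2$, $a_j(Hf)=X_jf\in L^2$, $Tf=P(Hf)$, and
$$\|Tf\|^2\ge\|Hf\|^2-\sum_j\|X_jf\|^2.\tag{4}$$

*Proof.* For a polynomial $f$, (4) is (3) applied to $Hf$. Since $\theta<1$, the graph norm of $T$ then controls $\|Hf\|$ and $\|X_jf\|$. So the assertions about $f$ pass to the closure.

For self-adjointness we may assume $\theta>0$. Let $A=H\pm i\lambda$, with $\lambda$ so large that $\sum|X_jv|^2\le\theta|Av|^2$. By (3),
$$\|PAp\|^2\ge(1-\theta)\|Ap\|^2\qquad(p\in\mathcal F,\ Ap\in L^2).\tag{5}$$

Let $f\in\mathcal F$ be orthogonal to $A^*p$ for every polynomial $p$. We must show $f=0$. The symbol $H$ grows at most polynomially, and reproducing kernels are limits of their Taylor polynomials in every polynomially weighted norm. Hence $P(Af)=0$, where $P$ is now understood as an integral operator.

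Let $w=e^{-\delta|Y|}$ with $0<\delta\le1$, and let $E=wPw^{-1}-P$. After absorbing the Gaussian weight, the kernel of $P$ is scalar, with modulus $(2\pi\varepsilon)^{-n}e^{-|Y-Y'|^2/4\varepsilon}$. Also
$$|w(Y)/w(Y')-1|\le\delta|Y-Y'|e^{|Y-Y'|}.$$
Schur's test and (T) therefore give $\|E\|\le C\delta$ and $\|AEA^{-1}\|\le C\delta$.

Put $u=wf$ and $p=Pu$. Then $Au\in L^2$, $u-p=Eu$ and $PAu=-EAu$. Consequently
$$\|Ap-Au\|\le C\delta\|Au\|,\qquad \|PAp\|\le2C\delta\|Au\|.$$
For small $\delta$, (5) forces $Au=0$. Hence $f=0$. ∎

**Lemma 7.** Let $H_s(Y)$ be jointly continuous and satisfy (T) uniformly, for $s$ in a compact metric space. Suppose that $H_s^2\ge g^2$ and $\varepsilon Q_s\le\theta<1$ for $|Y|\ge R$. Then $T_\varepsilon(H_s)$ is regular with $\kappa=g\sqrt{1-\theta}$. If, for some $s$, both inequalities hold for all $Y$, then $|T_\varepsilon(H_s)|\ge\kappa$.

*Proof.* The inequality $\varepsilon Q\le\theta$ means $\sum|X_jv|^2\le\theta|Hv|^2$. The $X_j$ are bounded on $\{|Y|\le R\}$. So Lemma 6 applies and gives
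$$\|T_\varepsilon(H_s)f\|^2\ge\kappa^2\|f\|^2-C\|1_{\{|Y|\le R\}}f\|^2.$$
In the last case of the lemma we can take $C=0$. The operator $1_{\{|Y|\le R\}}P$ is compact.

Polynomials form a common core, on which the family is strongly continuous by dominated convergence. This implies strong resolvent continuity. ∎

## 4. Proof of Theorem 1

Lemma 7 with $\theta=\varepsilon/\varepsilon_*$ gives the spectral assertions, because adding $V_\mu$ lowers the constant by at most $\eta$. The same holds for $T_\varepsilon(H_\mu)+\tau V_\mu$ with $0\le\tau\le1$. So we may assume $V=0$.

**Step 1: independence of $\varepsilon$.** Dilation gives a unitary equivalence $T_\varepsilon(H)\cong T_1(H(\sqrt\varepsilon\,\cdot))$. By Lemma 7, the latter family is regular for $(\varepsilon,\mu)$ in compact subsets of $(0,\varepsilon_*)\times[-1,1]$, and invertible at $\mu=\pm1$. So the flow is the same for all $\varepsilon<\varepsilon_*$. Call it $\mathcal N(H)$.

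Along a homotopy of admissible families with uniform constants $g,R,M$, the threshold $\varepsilon_*$ is bounded below. By Lemma 7, $\mathcal N$ is invariant under such homotopies.

**Step 2: reduction to bounded symbols.** Put
$$F_s(t)=t(1+s^2t^2)^{-1/2},\qquad 0\le s\le1.$$
We check that $F_s(H)$ is admissible with uniform constants. Condition (G) is clear.

In an eigenbasis of $H$, the derivative $\partial F_s(H)$ has entries $F_s^{[1]}(\lambda_a,\lambda_b)(\partial H)_{ab}$, where $F_s^{[1]}$ is the divided difference. The function $F_s$ is odd, increasing, $1$-Lipschitz, and concave on $\mathbb R_+$. Hence
$$0\le F_s^{[1]}\le1,\qquad F_s^{[1]}(t,t')\,|t'|\le2|F_s(t')|.$$
By (T), $|(\partial H)_{ab}|\le M(1+|\lambda_b|)$. So the entries are bounded by $M(1+2|F_s(\lambda_b)|)$, which gives the first half of (T).

Next, $F_s(H)^2+1$ is comparable, with absolute constants, to $\psi_s(H^2+1)$, where $\psi_s(y)=y/(1+s^2y)$. This function is operator monotone and satisfies $\psi_s(Cy)\le C\psi_s(y)$ for $C\ge1$. This gives the second half of (T).

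The negative eigenspaces do not change along this homotopy. We may therefore assume that $H$ is bounded, and hence Lipschitz by (T).

**Step 3: reduction to $\partial\Omega$.** Let $\pi$ be the nearest-point retraction onto $\{|Y|\le R\}$. The family $H_\mu((1-t)Y+t\pi(Y))$ is an admissible homotopy from $H$ to $H\circ\pi$, and $H\circ\pi$ depends only on $H|_\Omega$.

Suppose two such restrictions have boundary values that are homotopic through invertible Hermitian matrices. Extend the homotopy continuously to $\Omega$, approximate it uniformly by a smooth one, and join the ends linearly. Composition with $\pi$ gives an admissible homotopy with uniform constants. So $\mathcal N(H)$ depends only on the homotopy class of $H|_{\partial\Omega}$.

**Step 4: the generator.** This step is the usual Bott periodicity argument. We have
$$T_\varepsilon(c)=\sqrt2\sum_j(\varepsilon\partial_{z_j}e_j+z_je_j^*),\qquad T_\varepsilon(c)^2=2\varepsilon\Big(\sum_jz_j\partial_{z_j}+\deg\Big).\tag{6}$$
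The kernel is spanned by the constant form of degree $0$, on which $T_\varepsilon(\beta_\mu)=\mu$. On its orthogonal complement, $T_\varepsilon(\beta_\mu)^2\ge2\varepsilon$. Hence $\mathcal N(\pm\beta)=\pm1=\mathcal C(\pm\beta)$.

Both invariants are additive and vanish on constant invertible matrices. Adding copies of $\pm\beta$, we may therefore assume $\mathcal C(H)=0$. The negative bundle is then stably trivial [11]. After we add a sufficiently large constant block $\mathrm{diag}(I,-I)$, its classifying map into the Grassmannian is null-homotopic. Equivalently, $H|_{\partial\Omega}$ is homotopic to a constant. By Step 3, $\mathcal N(H)=0$. ∎

## 5. Proof of Theorem 2

### Part (a)

**The symbol for $n=1$.** Choose $s\in(0,1)$ with $r:=s\sqrt\varepsilon>1$, and $m_0\in(0,\frac12]$ with $s<1-m_0$. An integer $K$ and a number $m\in[m_0/2,m_0]$ will be chosen below.

Let $E:\mathbb C^K\to\mathbb C^{K+1}$ be the inclusion. In the standard bases $u_0,u_1,\dots$, define $\alpha:\mathbb C^K\to\mathbb C^{K+1}$ by $\alpha u_i=\sqrt{i+1}\,u_{i+1}$. Put
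$$\Xi(z)=\alpha-s\bar zE,\qquad h_\mu(z)=\begin{pmatrix}m&\Xi(z)\\ \Xi(z)^*&\mu m\end{pmatrix}\quad\text{on }\mathbb C^{K+1}\oplus\mathbb C^K.$$

The map $\alpha$ is a restriction of the creation operator on $\ell^2$. The canonical commutation relation is unchanged by subtracting a scalar, so $|\Xi(z)v|\ge|v|$ for all $z$.

On the invariant subspace $\ker\Xi^*\oplus0$ we have $h_\mu=m$. On its orthogonal complement, $|h_\mu|\ge1-m$. Thus, for $v=(v_1,v_2)$,
$$|h_\mu v|\ge m|v|,\qquad |\bar\partial h_\mu v|=s|v_2|\le\frac{s}{1-m}|h_\mu v|.$$
So $h$ is invertible everywhere, $\mathcal C(h)=0$, and $\varepsilon_*>1$.

**Small singular values.** Let $\varphi_j$ be the normalized monomials, and let $b\varphi_j=\sqrt j\,\varphi_{j-1}$. Then
$$S:=T_\varepsilon(\Xi)=\alpha\otimes1-rE\otimes b.$$
Since $\alpha$ is bounded, $S^*S$ has compact resolvent. For $0\le l<k$ and $K>k$, put
$$f_l=\sum_{j=0}^{K-1-l}r^{-j}\binom{j+l}{l}^{1/2}u_{j+l}\otimes\varphi_j.$$
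The sum for $Sf_l$ telescopes, leaving
$$Sf_l=\sqrt K\,r^{-(K-1-l)}\binom{K-1}{l}^{1/2}u_K\otimes\varphi_{K-1-l}.$$
The $f_l$ are orthogonal, with norms at least $1$. The $Sf_l$ are orthogonal, and their norms tend to $0$ as $K\to\infty$ because $r>1$. So for large $K$, the operator $S$ has at least $k$ singular values below $m_0/2$. Fix such a $K$, and choose $m$ not equal to any singular value.

**The flow.** The operator $T_\varepsilon(h_\mu)$ is the direct sum of $m$ on $\ker S^*$, of $\mu m$ on $\ker S$, and of the blocks
$$\begin{pmatrix}m&\sigma\\ \sigma&\mu m\end{pmatrix}$$
over the positive singular values $\sigma$. This is a regular family, invertible at $\mu=\pm1$. Each singular value $\sigma<m$, including $\sigma=0$, gives one upward crossing, at $\mu=\sigma^2/m^2$. There are no other crossings. Hence $\mathcal N\ge k$.

**Higher dimensions.** For $n>1$, let $c$ and $\gamma$ refer to the remaining variables $Y'\in\mathbb R^{2n-2}$, and put
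$$H_\mu=h_\mu(z_1)\otimes\gamma+\lambda\,1\otimes c(Y').$$
Then $H_\mu^2=h_\mu^2+\lambda^2|Y'|^2$, so $\mathcal C(H)=0$. For small $\lambda>0$,
$$\|Q\|\le\frac{s^2}{(1-m)^2}+\frac{2(n-1)\lambda^2}{m^2}\le1.$$
By (6), $T_\varepsilon(H_\mu)$ is the direct sum of $T_\varepsilon(h_\mu)$ and an operator whose square is at least $2\varepsilon\lambda^2$. So the flow is unchanged.

### Part (b)

Take $H_\mu=(\mu-|Y|)\gamma+c(Y)$. We can use $R=1$, $g^2=\frac12$ and $\ell^2=2$. The homotopy $(\mu-t|Y|)\gamma+c(Y)$ is invertible away from the origin, so $\mathcal C(H)=1$.

On homogeneous polynomials of degree $j$, the operator $T_\varepsilon(|Y|)$ is the scalar
$$\sqrt{2\varepsilon}\,\frac{\Gamma(n+j+\frac12)}{\Gamma(n+j)}\ge\sqrt{(2n-1)\varepsilon},$$
where the inequality follows from log-convexity of $\Gamma$. Since $\gamma c$ is anti-Hermitian,
$$-\operatorname{Re}\langle\gamma f,T_\varepsilon(H_\mu)f\rangle\ge\big(\sqrt{(2n-1)\varepsilon}-1\big)\|f\|^2.$$
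The operators are self-adjoint by Lemma 6. They are therefore uniformly invertible when $\varepsilon>1/(2n-1)=4g^2/((2n-1)\ell^2)$, and then $\mathcal N=0$.

### Part (c)

Take $\varepsilon=1$, and let $\Phi_Y$ be the normalized coherent state at $Y$. Then $|\langle\Phi_Y,\Phi_{Y'}\rangle|=e^{-|Y-Y'|^2/4}$. The Weyl symbol of $|\Phi_Y\rangle\langle\Phi_0|$, as a function of $Z$, is $2^ne^{-|Z-Y/2|^2}$ times a plane wave of frequency $|Y|$.

Choose $\rho\ge1$ so that $\sum e^{-|Y|^2/4}\le\frac12$, summing over $Y\in\rho\mathbb Z^{2n}\setminus\{0\}$. For a finite subset $J$ of this set, let
$$\psi_J=\sum_{Y\in J}|Y|^{-1}\Phi_Y.$$
Let $b_J$ be the Weyl symbol of $|\psi_J\rangle\langle\Phi_0|+|\Phi_0\rangle\langle\psi_J|$. It is a real Schwartz function, and $\|b_J\|_{C^1}$ is bounded independently of $J$.

On the other hand, $|\langle\Phi_0,\psi_J\rangle|\le\frac12$, while
$$\|\psi_J\|^2\ge\tfrac12\sum_{Y\in J}|Y|^{-2}\to\infty$$
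as $J$ exhausts the lattice. So the single negative eigenvalue of $\mathrm{Op}_1(b_J)$ tends to $-\infty$.

Given a small $\delta>0$, choose $J$ so that this eigenvalue is below $-1/\delta$. Then
$$H_\mu=\mathrm{diag}\big(1+\tfrac{1+\mu}2\,\delta b_J,\,-1\big)$$
has $\mathcal C=0$ and $\mathcal N=-1$. ∎

## 6. Proof of Theorem 3

The error $\mathcal N-\mathcal C$ is the flow produced at $\mu=\pm1$ when $\varepsilon$ grows from a small value. We express this flow through the Dolbeault complex and bound it by counting eigenvalues of non-self-adjoint operators.

By dilation, assume $\varepsilon=1$. In §§6.1–6.3, $H$ denotes one of the two end symbols $H_{\pm1}$, and $W=W_\pm$. Put $B_j=X_jH^{-1}$, so that
$$\sum_jB_j^*B_j=Q\le\theta+W.$$
This inequality and $W\ge0$ are the only properties of $W$ we use. Put
$$I=2(2n)^n\int\operatorname{tr}\big[W(1+W)^n\big]\frac{dY}{(2\pi)^n},\qquad \mathcal H^q=L^2\otimes\Lambda^q\mathbb C^n.$$

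### 6.1 Counting

The next lemma is a simple magnetic Lieb–Thirring inequality. The proof splits by energy, in the spirit of [13, 16].

**Lemma 8.** For orthonormal $u_1,\dots,u_k\in\mathcal H^q$ in the form domain of $L$,
$$\sum_i\langle u_i,Wu_i\rangle\le\frac1n\sum_i\langle u_i,(L-1)_+u_i\rangle+\binom nqI.$$

*Proof.* For integers $m\ge1$, let
$$\Pi_m=1_{[0,m]}(L),\qquad W_m=\min\Big(\big(W-\tfrac{m-1}{2n}\big)_+,\tfrac1{2n}\Big).$$
Then $W=\sum_mW_m$, and
$$W_m\le2\Pi_mW_m\Pi_m+\tfrac1n(1-\Pi_m),\qquad \sum_{m\ge1}(1-\Pi_m)=(L-1)_+.$$
The Landau levels $0,\dots,m$ have constant total density $\binom{n+m}n(2\pi)^{-n}$. Hence
$$\operatorname{Tr}(\Pi_mW_m\Pi_m)=\binom nq\binom{n+m}n\int\operatorname{tr}W_m\,\frac{dY}{(2\pi)^n}.$$
On an eigenvector of $W(Y)$ with eigenvalue $w$, the matrix $W_m$ vanishes unless $m<1+2nw$. For such $m$,
$$\binom{n+m}n\le(1+m)^n\le(2n)^n(1+w)^n.$$
Summing over $m$ proves the lemma. ∎

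As a first consequence,
$$\operatorname{rank}1_{[-\eta,\eta]}(T_1(H))\le I/\omega.\tag{7}$$
Indeed, let $f$ lie in this spectral subspace and put $u=Hf$. By Lemma 6, $a_ju=B_ju$, and $\|Pu\|\le\eta\|f\|\le(\eta/g)\|u\|$. Since $L=(L-1)_++(1-P)$,
$$\langle u,(L-1)_+u\rangle+(1-\eta^2/g^2)\|u\|^2\le\langle u,Lu\rangle\le\langle u,(\theta+W)u\rangle.$$
Sum this over an orthonormal basis of the space of such $u$, and apply Lemma 8 with $q=0$. This gives (7). Taking $\eta=0$ gives $\dim\ker T_1(H)\le I/(1-\theta)$.

### 6.2 A deformation along the Dolbeault complex

In §§6.2–6.3, assume that $H$ is bounded.

Let $D=\sum_ja_je_j:\mathcal H^q\to\mathcal H^{q+1}$, with its maximal domain. Let $Z^q=\ker D$, with orthogonal projection $P_Z$. Then $Z^0=\mathcal F$ and $Z^n=\mathcal H^n$. The commutation relations give
$$\square:=DD^*+D^*D=L+q.$$
In particular $\square\ge1$ in positive degree. Hence, for $q<n$, the operator $D$ maps $(Z^q)^\perp\cap\operatorname{dom}D$ bijectively onto $Z^{q+1}$.

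For $u\in(Z^q)^\perp\cap\operatorname{dom}D$ we have $D^*u=0$ and $u\perp\ker L$. Therefore
$$\|u\|=\|\square^{-1/2}Du\|,\qquad \|Du\|^2=(q+1)\|u\|^2+\langle u,(L-1)_+u\rangle.\tag{8}$$

Write $X\wedge v=\sum_je_jX_jv$, and define $B\wedge v$ in the same way. If $v$ is a $q$-form, each component of $X\wedge v$ is a sum of $q+1$ terms. By Cauchy–Schwarz,
$$|X\wedge v|^2\le(q+1)\sum_j|X_jv|^2,\tag{9}$$
and likewise for $B$.

Fix $q<n$. Following MacPherson's graph construction, consider the subspaces
$$\Gamma_t=\{(v,w)\in\mathcal H^q\oplus Z^{q+1}:Dv=\sqrt t\,w\}\quad(0\le t<\infty),\qquad \Gamma_\infty=\mathcal H^q\oplus0.$$
Note that $\Gamma_0=Z^q\oplus Z^{q+1}$. For $0<t<\infty$, the map
$$J_tu=\big(\sqrt t\,(t+D^*D)^{-1/2}u,\ D(t+D^*D)^{-1/2}u\big)$$
is an isometry of $\mathcal H^q$ onto $\Gamma_t$. By the polar decomposition of $D$ and the spectral theorem, $J_t$ and $J_t^*$ extend strongly continuously to $t\in[0,\infty]$. The limits $J_0$ and $J_\infty$ are isometries onto $\Gamma_0$ and $\Gamma_\infty$.

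We claim that, for $f=(v,w)\in\Gamma_t$,
$$\operatorname{dist}(Hf,\Gamma_t)\le\|\square^{-1/2}X\wedge f\|,\tag{10}$$
where the operators act on both components.

For $t=\infty$ the distance is zero. For $t<\infty$, let $r\in(Z^q)^\perp$ solve $Dr=P_Z(X\wedge v)$. The form $D(Hv)=X\wedge v+\sqrt t\,Hw$ is closed, so it equals $Dr+\sqrt t\,P_ZHw$. Thus
$$(Hv-r,\ P_ZHw)\in\Gamma_t.$$
By (8), and because $P_Z$ commutes with $\square$, we have $\|r\|\le\|\square^{-1/2}X\wedge v\|$. Since $D(Hw)=X\wedge w$, we also have $\|Hw-P_ZHw\|=\|\square^{-1/2}X\wedge w\|$. This proves (10).

Choose $\tau_0\in(0,1)$ with $\tau_0^2<\varepsilon_*$. For $\tau_0\le\tau\le1$, put
$$H^\tau(Y)=H(\tau Y),\qquad X_j^\tau=\bar\partial_jH^\tau,\qquad S_{t,\tau}=J_t^*H^\tau J_t.$$
Let $\chi$ be the indicator function of $\{|Y|\le R/\tau_0\}$. Outside this ball, $\sum|X_j^\tau v|^2\le\theta|H^\tau v|^2$. The factor $q+1$ in (9) is cancelled by the bound $\square\ge q+1$ on $(q+1)$-forms, and likewise one degree higher. So (10), applied to $H^\tau$, gives
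$$\|S_{t,\tau}u\|\ge(1-\sqrt\theta)\,g\|u\|-\|\square^{-1/2}\chi\,X^\tau\wedge J_tu\|.$$

The operator $\square^{-1/2}\chi$ is compact by Rellich's theorem. The functions $X_j^\tau$ are uniformly bounded, and depend continuously on $\tau$ in $L^1_{\rm loc}$. Hence the adjoint of $X^\tau\wedge J_t$ is strongly continuous, and the compact operators in the last term are norm continuous. So $S_{t,\tau}$ is regular on $[0,\infty]\times[\tau_0,1]$.

This family is invertible on the side $t=\infty$, where it is multiplication by $H^\tau$. It is also invertible on the side $\tau=\tau_0$. There the estimate holds with $\chi=0$ and with $\tau_0^2/\varepsilon_*$ in place of $\theta$.

Let $T^q_\tau$ be the compression of $H^\tau$ to $Z^q$, and let $\delta_q$ be its flow over $\tau\in[\tau_0,1]$. Then $S_{0,\tau}\cong T^q_\tau\oplus T^{q+1}_\tau$. The flow around the rectangle vanishes, so (S) gives
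$$|\delta_q+\delta_{q+1}|\le\dim\ker T_1^q+\dim\ker T_1^{q+1}+\sum_{0<t<\infty}\dim\ker S_{t,1}.\tag{11}$$
Also $\delta_n=0$, since $T^n_\tau$ is multiplication by $H^\tau$.

### 6.3 Bounding the kernels

Define a linear operator $G$ on $(Z^q)^\perp$ as follows. We set $Gu=y$ if $u\in\operatorname{dom}D$ and
$$\langle D\psi-B\wedge\psi,Du\rangle=\langle\psi,y\rangle\qquad\text{for all }\psi\in(Z^q)^\perp\cap\operatorname{dom}D.$$

For $0<t<\infty$, an element of $\ker S_{t,1}$ corresponds to a $v\in\operatorname{dom}D$ with
$$\langle D\phi,HDv\rangle+t\langle\phi,Hv\rangle=0\qquad\text{for all }\phi\in\operatorname{dom}D.$$
Take $\phi=H^{-1}\psi$, so that $HD\phi=D\psi-B\wedge\psi$. It follows that $u=v-P_Zv$ satisfies $Gu=-tu$. If $u=0$, then $Dv=0$, and the displayed equation gives $v=0$. Hence $\ker S_{t,1}$ injects into $\ker(G+t)$.

Similarly, write an element of $\ker T_1^{q+1}$ as $Du$ with $u\perp Z^q$. Then $\langle D\phi,HDu\rangle=0$ for all $\phi$, so $Gu=0$. Hence $\ker T_1^{q+1}$ injects into $\ker G$.

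We now use a trace argument, as Frank, Laptev, Lieb and Seiringer do for complex potentials [10]. Take the span of finitely many eigenvectors of $G$ with eigenvalues in $(-\infty,0]$, and let $u_1,\dots,u_k$ be an orthonormal basis of it. The trace of $G$ on this span is nonpositive, so
$$\sum_i\|Du_i\|^2\le\operatorname{Re}\sum_i\langle B\wedge u_i,Du_i\rangle.$$
By Cauchy–Schwarz and (9),
$$\sum_i\|Du_i\|^2\le\sum_i\|B\wedge u_i\|^2\le(q+1)\sum_i\langle u_i,(\theta+W)u_i\rangle.$$
Insert (8), divide by $q+1\le n$, and apply Lemma 8. This gives $(1-\theta)k\le\binom nqI$.

Eigenspaces for distinct eigenvalues are linearly independent. Therefore, for $0\le q<n$,
$$\dim\ker T_1^{q+1}+\sum_{0<t<\infty}\dim\ker S_{t,1}\le\binom nq\frac I{1-\theta}.\tag{12}$$

The remaining term $\dim\ker T_1^q$ in (11) is bounded by (12) for $q-1$ if $q\ge1$, and by $I/(1-\theta)$ if $q=0$. Since $\delta_0=\sum_{q<n}(-1)^q(\delta_q+\delta_{q+1})$, we obtain
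$$|\delta_0|\le2^{n+1}I/(1-\theta).\tag{13}$$

### 6.4 Conclusion

We return to the whole family $H_\mu$. Write $I_\pm$ and $\delta_0^\pm$ for the quantities attached to the two ends.

**Bounded $H$ and $V=0$.** By Lemma 7, $T_1(H_\mu^\tau)$ is regular on $[-1,1]\times[\tau_0,1]$. By Theorem 1, its flow in $\mu$ at $\tau=\tau_0$ is $\mathcal C(H)$. Thus $\mathcal N-\mathcal C=\delta_0^+-\delta_0^-$, and (13) gives
$$|\mathcal N(T_1(H))-\mathcal C(H)|\le2^{n+1}(I_++I_-)/(1-\theta).\tag{14}$$

**Unbounded $H$.** Use the bounded symbols $F_s(H)$, $s>0$, from §4. On $\Sigma$,
$$F_s(H)^{-1}=H^{-1}+s\,h(sH),\qquad h(y)=\frac{y}{1+\sqrt{1+y^2}}.$$
Both $h$ and $H$ are Lipschitz, so the last term has derivative $O(s^2)$. Also $B_j=-H\bar\partial_j(H^{-1})$ and $\|F_s(H)\|\le1/s$. So the matrices $B_j$ attached to $F_s(H)$ are
$$(1+s^2H^2)^{-1/2}B_j+O(s),$$
uniformly on $\Sigma$. Since $Q$ is bounded, the corresponding matrix $Q^s$ satisfies $Q^s\le Q+Cs$.

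Hence (14) holds for $F_s(H)$ when $s$ is small, with the same $W_\pm$ and with $\theta+Cs$ in place of $\theta$.

By Lemma 7, $T_1(F_s(H_\mu))$ is regular in $(s,\mu)$ for small $s\ge0$. By (S) and (7), the flows in $\mu$ at $s=0$ and at small $s>0$ differ by at most $(I_++I_-)/\omega$. Letting $s\to0$ gives
$$|\mathcal N(T_1(H))-\mathcal C(H)|\le(2^{n+1}+1)(I_++I_-)/\omega.$$

**The perturbation $V$.** Since $\eta<g\sqrt{1-\theta}$, the family $T_1(H_\mu)+\tau V_\mu$ with $0\le\tau\le1$ is regular. It remains to bound its flow in $\tau$ at each end.

Fix an end. Let $T=T_1(H_{\pm1})$, $V=V_{\pm1}$ and $\Pi=1_{[-\eta,\eta]}(T)$. The operator $T'=T+(2\eta+1)\Pi$ has no spectrum in $[-\eta,\eta]$, so $T'+\tau V$ is invertible for all $\tau\in[0,1]$. Consider the regular family
$$T'+\tau V-\sigma\Pi,\qquad 0\le\tau\le1,\quad 0\le\sigma\le2\eta+1.$$
For fixed $\tau$, its kernels are the eigenspaces of $(T'+\tau V)^{-1}\Pi$ for the distinct nonzero eigenvalues $1/\sigma$. Their total dimension is at most $\operatorname{rank}\Pi$. By (S) and (7), the flow of $T+\tau V$ is at most $2I_\pm/\omega$ in absolute value.

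Altogether,
$$|\mathcal N(A)-\mathcal C(H)|\le(2^{n+1}+3)(I_++I_-)/\omega.$$
Since $(2^{n+1}+3)\cdot2(2n)^n\le8(4n)^n$, the theorem follows. ∎

## 7. Proof of Corollary 4

By (1), $\mathrm{Op}_\varepsilon(H)=T_\varepsilon(H)+\mathrm{Op}_\varepsilon(\rho)$, where
$$\rho=H-e^{\varepsilon\Delta/4}H=-\int_0^{\varepsilon/4}e^{t\Delta}\Delta H\,dt.$$

**(a)** For $\varepsilon\le1$, the hypothesis and (T) give $|\partial^\alpha\rho\,v|\le C_\alpha\varepsilon|(H+i)v|$ for all $\alpha$.

We use almost diagonalization by coherent states, as in [7]. Let $\sigma$ be the symplectic form. Up to a phase and the sign convention for $\sigma$,
$$\langle\Phi_Y,\mathrm{Op}_\varepsilon(\rho)\Phi_{Y'}\rangle=(\pi\varepsilon)^{-n}\int\rho(Z)\,e^{-|Z-(Y+Y')/2|^2/\varepsilon}\,e^{i\sigma(Z,Y-Y')/\varepsilon}\,dZ.$$
Substitute $Z=(Y+Y')/2+\sqrt\varepsilon Z'$, integrate by parts, and use (T). For every $m$ we get
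$$|\langle\Phi_Y,\mathrm{Op}_\varepsilon(\rho)\Phi_{Y'}\rangle v|\le C_m\,\varepsilon\,\big\langle(Y-Y')/\sqrt\varepsilon\big\rangle^{-m}|(H(Y')+i)v|.$$

Schur's test now gives $\|\mathrm{Op}_\varepsilon(\rho)f\|\le C\varepsilon\|(H+i)f\|$ for polynomials $f$. Dominated convergence shows that $\mathrm{Op}_\varepsilon(\rho_\mu)f$ is continuous in $\mu$. By (4) and (T), for small $\varepsilon$,
$$\|\mathrm{Op}_\varepsilon(\rho)f\|\le C\varepsilon\big(\|T_\varepsilon(H)f\|+\|f\|\big).$$

By the Kato–Rellich theorem and Lemma 7, the family $T_\varepsilon(H_\mu)+\tau\,\mathrm{Op}_\varepsilon(\rho_\mu)$, $0\le\tau\le1$, is then self-adjoint, regular, and invertible at $\mu=\pm1$. Theorem 1 gives (a).

**(b)** Translations of a Weyl symbol are implemented by unitaries. So $\|\mathrm{Op}_\varepsilon(e^{t\Delta}\Delta H)\|\le b$, and $\|\mathrm{Op}_\varepsilon(\rho)\|\le\varepsilon b/4$. Strong continuity follows from this bound and the continuity on polynomials shown in (a).

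**(c)** Here $\mathrm{Op}_\varepsilon(\rho)$ is the sum of a multiplication operator and a Fourier multiplier, both strongly continuous in $\mu$. The Gaussian in (1) has variance $\varepsilon/2$ in each coordinate. So their norms are at most $\ell'\sqrt{n\varepsilon/2}$ and $\ell''\sqrt{n\varepsilon/2}$. ∎

**Remark 9.** A spectral gap and membership in a Hörmander class do not suffice to define $\mathcal N$. The symbol
$$\begin{pmatrix}1+\xi^4/2&e^{ix}\xi^4/2\\ e^{-ix}\xi^4/2&1+\xi^4/2\end{pmatrix}\oplus(-1)\in S^4_{1,0}$$
has eigenvalues $1$, $1+\xi^4$ and $-1$.

Conjugate the Weyl quantization of the first block by $\mathrm{diag}(e^{ix/2},e^{-ix/2})$. The result is the Fourier multiplier with diagonal entries $1+(\xi\pm\varepsilon/2)^4/2$ and off-diagonal entries $\xi^4/2$. Its determinant is positive at $\xi=0$, and equals $-\varepsilon^2\xi^6/4+O(\xi^4)$ at infinity. So $0$ lies in the essential spectrum for every $\varepsilon>0$.

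Some further hypothesis is therefore needed, such as ellipticity in the sense of [6] or the weaker condition (T).

## References

1. G. Bal, *Continuous topological insulators: classification and bulk edge correspondence*, arXiv:2412.00919.
2. G. Bal, *A bulk–edge correspondence for two-dimensional self-adjoint boundary and interface problems*, arXiv:2610.05616.
3. G. Bal, *Interface currents of magnetized differential systems: quantization and bulk-interface correspondence*, arXiv:2611.29719.
4. M. Braverman, *The spectral flow of a family of Toeplitz operators*, with an appendix by K. van den Dungen, arXiv:1803.11101.
5. K. van den Dungen, *Dirac–Schrödinger operators, index theory, and spectral flow*, arXiv:2407.02993.
6. M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
7. K. Gröchenig, *Time-frequency analysis of Sjöstrand's class*, Rev. Mat. Iberoam. 22 (2006).
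8. F. Faure, *Manifestation of the topological index formula in quantum waves and geophysical waves*, arXiv:1901.10592.
9. G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.
10. R. L. Frank, A. Laptev, E. H. Lieb, R. Seiringer, *Lieb–Thirring inequalities for Schrödinger operators with complex-valued potentials*, Lett. Math. Phys. 77 (2006).
11. A. Hatcher, *Vector Bundles and K-Theory*, online book.
12. L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).
13. E. H. Lieb, J. P. Solovej, J. Yngvason, *Ground states of large quantum dots in magnetic fields*, Phys. Rev. B 51 (1995).
14. L. Monnier, F. Faure, *Topological index formula in physical waves: spectral flow, Chern index and topological contacts*, arXiv:2510.25317.
15. J. Phillips, *Self-adjoint Fredholm operators and spectral flow*, Canad. Math. Bull. 39 (1996).
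16. M. Rumin, *Balanced distribution-energy inequalities and related entropy bounds*, Duke Math. J. 160 (2011).
17. H. Schulz-Baldes, *Spectral localizer for unbounded topological Hamiltonians*, arXiv:2610.34138.
18. C. Wahl, *A new topology on the space of unbounded selfadjoint operators, K-theory and spectral flow*, in *C\*-algebras and Elliptic Theory II*, Birkhäuser, 2008.
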